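\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\db}{\bar\delta}
\newcommand{\eps}{\varepsilon}

\title{Points of degree below the gonality on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A curve of $\C$-gonality $d$ has infinitely many points of degree $d$ over some number field. Using Vojta's conjecture, proofs of which have recently been announced, we show that for almost all primes $p$ the curve $X_1(p)$ has only finitely many points of smaller degree over every number field. The same holds for $X_0^*(4p)$ for almost all primes $p\equiv 23\pmod{24}$. For $X_0(p)$ and $X_0^*(p)$ we obtain finiteness below $0.78$ times the gonality.
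\end{abstract}
\maketitle

\section{Introduction}

For a smooth projective curve $C$ over a number field, let $\db(C)$ be the least $d$ such that $C$ has infinitely many points of degree $d$ over some number field. The fibres of a map to $\PP^1$ supply such points, and this is a main reason for computing gonalities. By Faltings' theorem and an argument of Abramovich--Harris \cite{AH} and Frey \cite{Fr},
\[\tfrac12\gon_\C C\leq\db(C)\leq\gon_\C C.\]
The second inequality can be strict, both for covers of elliptic curves and for the curves of Debarre and Fahlaoui \cite{DF}.

For modular curves, these questions have mostly been studied one degree at a time. Bars \cite{Ba} treated quadratic points on $X_0(N)$, Derickx and Orli\'c \cite{DO} treated quartic points, and Derickx and van Hoeij \cite{DvH} treated points of degree at most $8$ on $X_1(N)$. For the quotient $X_0^*(N)$ of $X_0(N)$ by all Atkin--Lehner involutions, Orli\'c \cite{Or} determined the tetragonal cases. The general criteria of Smith and Vogt \cite{SV} and of Kadets and Vogt \cite{KV} concern curves whose genus is quadratic in the degree. They do not apply at large level, because the gonality of a modular curve is linear in its genus \cite{Ab}.

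Here we ask whether, at large level, the gonality is exactly the degree at which infinitely many points first appear. We use Vojta's conjecture for points of bounded degree, stated below as Conjecture \ref{vojta}. Proofs of Vojta's conjecture were announced in 2026 by Alp\"oge (see \cite[\S1.4]{Tu}) and by OpenAI (see \cite{Ent}). We have not checked them, so we keep it as an explicit hypothesis.

\begin{thm}\label{main}
Assume Conjecture \ref{vojta}. There is a $\sigma>0$ such that the following hold for all but $O(x^{1-\sigma})$ primes $p\leq x$.
\begin{enumerate}[(i)]
\item $\db(X_1(p))=\gon_\C X_1(p)$.
\item If $p\equiv23\pmod{24}$, then $\db(X_0^*(4p))=\gon_\C X_0^*(4p)$.
\item If $X=X_0(p)$ or $X=X_0^*(p)$, then $\db(X)\geq0.78\gon_\C X$.
\end{enumerate}
\end{thm}

The geometric part of the proof is unconditional. By a \emph{modular curve} we mean the compactification $X$ of $\Gamma\backslash\HH$, where $\Gamma\subset\operatorname{PSL}_2(\mathbb R)$ is a discrete group containing a congruence subgroup. Put $\mu=\frac3\pi\operatorname{area}(\Gamma\backslash\HH)$. This is the index of $\Gamma$ when $\Gamma\subset\operatorname{PSL}_2(\Z)$.

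\begin{thm}\label{criterion}
For every $0<w<25/64$ there is a constant $k_0$ with the following property. If the Jacobian of a modular curve $X$ has no nonzero complex abelian subvariety of dimension at most $k_0$, then
\[\db(X)\geq\min(\gon_\C X,\ w\mu/12).\]
\end{thm}

These results fall short of a complete answer. We do not compute the gonality, we do not treat the corresponding statement for the $\Q$-gonality, and we do not show that the set of exceptional primes is finite.

The argument is divided as follows.
\begin{itemize}
\item Section \ref{prelim} collects the results that we quote.
\item Section \ref{spectral} shows that small twists of a line bundle of low degree have few independent sections. As in \cite{Ab}, the input is the spectral gap.
\item Section \ref{wd} bounds the dimension of an abelian variety in $W_d(X)$.
\item Section \ref{factors} shows that few prime levels admit a factor of bounded dimension. This is the only place where Vojta's conjecture is used.
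\item Section \ref{maps} gives upper bounds for the gonality.
\item Section \ref{proofs} deduces the two theorems.
\end{itemize}

\section{Preliminaries}\label{prelim}

Let $W_d(X)\subset\operatorname{Pic}^dX$ be the locus of effective classes. If $d<\gon_\C X$, the symmetric power $X^{(d)}$ maps isomorphically onto $W_d(X)$. Faltings' theorem \cite{Fa} therefore gives the following.

\begin{prop}\label{faltings}
If $d=\db(X)<\gon_\C X$, then $W_d(X)$ contains a translate of a nonzero abelian subvariety of the Jacobian.
\end{prop}

\begin{thm}[Kim--Sarnak \cite{KS}]\label{ks}
On a modular curve, the spectrum of the hyperbolic Laplacian on $L^2$-functions of mean zero is bounded below by $\frac14-(\frac7{64})^2=\frac{975}{4096}$.
\end{thm}

Let $M_r$ be the operator that averages a function over hyperbolic circles of radius $r$. It acts through spherical functions, so on functions of mean zero
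\begin{equation}\label{mean}
\|M_r\|\leq C_0e^{-25r/64}
\end{equation}
with an absolute constant $C_0$.

All heights, counting functions and Arakelov degrees are logarithmic and divided by the degree of the field. For an algebraic point $P$ and a divisor $D$, put
\[\cond(P)=N^{(1)}(D,P)+\frac{\log|\operatorname{disc}\Q(P)|}{[\Q(P):\Q]},\]
where $N^{(1)}$ is the truncated counting function.

\begin{conj}[{Vojta \cite[Conjecture 2.3]{Vo}}]\label{vojta}
Let $W$ be a smooth projective variety over a number field, $D$ a normal crossings divisor, and $h$ a height for a big divisor. Given $\eps>0$ and $r\geq1$, there is a proper closed subset of $W$ outside which all points of degree at most $r$ satisfy
\[h_{K_W+D}(P)\leq\cond(P)+\eps h(P)+O(1).\]
\end{conj}

We use two standard consequences of the formula for the different, each valid up to a bounded total error. To bound $\cond(P)$ from above, one may compute both of its terms over any larger field of bounded degree. Moreover, each rational prime $\ell$ contributes at most $\log\ell$.

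\begin{thm}[Walkowiak \cite{Wa}]\label{hilbert}
Let $F\in\Z[T,Y]$ be irreducible over $\Q$, of bounded degree and of positive degree in $Y$, with coefficients of absolute value at most $M\geq3$. For $H\geq3$, the polynomial $F(t,Y)$ is irreducible for all but $O(H^{1/2}(\log MH)^{O(1)})$ integers $1\leq t\leq H$.
\end{thm}

Let $p$ be an odd prime. A \emph{$p$-form} will mean a weight $2$ newform of level $p$ and any character, or of level $2p$ and trivial character. Write $A_f/\Q$ for the abelian variety attached to $f$.

\begin{lem}\label{forms}
\begin{enumerate}[(i)]
\item If $J_1(p)$ or $J_0(2p)$ has a nonzero complex abelian subvariety of dimension at most $k$, then $\dim A_f\leq2k$ for some $p$-form $f$.
\item If $f$ is a $p$-form, $f'$ is a $q$-form and $A_f$, $A_{f'}$ are isogenous over $\Qb$, then $p=q$.
\end{enumerate}
\end{lem}

\begin{proof}
A weight $2$ CM newform has level $|\Delta|\operatorname{N}\mathfrak m$, where $|\Delta|\geq3$ and $\mathfrak m\nmid2$. Hence no $p$-form has CM.

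At a prime dividing the level, the local component of $f$ is either an unramified twist of the Steinberg representation or a principal series with exactly one ramified character. Consequently every twist of $f$ has level divisible by $p$. Also, a twist has the same level as $f$ only if the twisting character is trivial or is the inverse of the character of $f$.

Thus $f$ has at most two inner twists. By \cite{Ri}, $A_f$ is geometrically simple or geometrically isogenous to the square of a simple variety. This proves (i).

In (ii), some two-dimensional $3$-adic representations attached to $f$ and $f'$ agree on an open subgroup. They remain irreducible there, so they are twists of each other. Hence $p\mid2q$.
\end{proof}

\section{Sections of line bundles of low degree}\label{spectral}

Fix $0<w<25/64$. Let $X$ be a modular curve and $L$ a line bundle on $X$ of degree $d$, where
\[0<\kappa:=12d/\mu\leq w.\]
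Integrals and $L^2$-norms in this section use the hyperbolic measure of total mass $1$.

We first put a metric on $L$. Take a nonzero modular form $G$ of some even weight $m>0$ and a nonzero meromorphic section $s_0$ of $L$. The $\Q$-divisor $\operatorname{div}s_0-\frac\kappa m\operatorname{div}G$ has degree zero, so there is a harmonic function $u_0$ with logarithmic singularities given by this divisor. Set
\[|s_0|^2=e^{2u_0}\bigl((\Im z)^m|G|^2\bigr)^{\kappa/m}.\]
In a suitable holomorphic trivialization on $\HH$, this metric is $(\Im z)^\kappa|\cdot|^2$. In the standard coordinate at a cusp, it is $(\Im z)^\kappa$ times a smooth metric.

For an antiholomorphic $1$-form $\alpha$ on $X$, let $L_\alpha$ be the same Hermitian bundle with holomorphic structure $\bar\partial+\alpha$. Its Chern connection differs from that of $L$ by $\alpha-\bar\alpha$, and its metric has the same local description. Let $|\alpha|$ be the absolute value of $\alpha$ on a unit tangent vector.

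\begin{lem}\label{four}
If $s\in H^0(X,L_\alpha)$ and $\|s\|=1$, then $\int|s|^4<6$.
\end{lem}

\begin{proof}
Put $u=|s|^2$. Away from the zeros of $s$ we have $\Delta\log u=-\kappa$, so $u\Delta u=|\nabla u|^2-\kappa u^2$ everywhere. Integrate by parts. The boundary terms at the cusps are $O((\Im z)^{2\kappa-1})$ and tend to zero. Hence $\int|\nabla u|^2=\frac\kappa2\int u^2$. Theorem \ref{ks} now gives
\[\frac{975}{4096}\Bigl(\int u^2-1\Bigr)\leq\frac{800}{4096}\int u^2,\]
so $\int u^2\leq975/175<6$.
\end{proof}

\begin{prop}\label{few}
There are $n\geq2$ and $\eps>0$, depending only on $w$, with the following property. If $\|\alpha_i\|\leq\eps$ and $s_i\in H^0(X,L_{\alpha_i})$ has norm $1$ for $i=1,\dots,n$, then $|\langle s_i,s_j\rangle|>1/n$ for some $i\neq j$.
\end{prop}

\begin{proof}
Choose $r$, and then $\eps$ and $n$, such that
\[C_0e^{-25r/64}\leq\tfrac1{16}e^{-wr},\qquad5r\eps\leq\tfrac12e^{-wr/2},\qquad\sqrt{2/n}\leq\tfrac1{16}e^{-wr}.\]
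Let $x,y$ be the endpoints of a geodesic segment of length $r$ with uniformly random initial unit tangent vector, and write $\mathbf E$ for expectation. Let $P$ be parallel transport in $L$ from $y$ to $x$.

Suppose first that $s$ is a holomorphic section of $L$. The mean value property in the disc model shows that, for fixed $x$, the average of $Ps(y)$ is $\cosh(r/2)^{-\kappa}s(x)$. The same holds for $s_i$ if we use parallel transport in $L_{\alpha_i}$. The two transports differ by at most $2\int_x^y|\alpha_i|$, and this quantity has $L^2$-norm at most $2r\eps$. By Lemma \ref{four} and H\"older's inequality,
\[\bigl|\mathbf E\langle Ps_i(y),s_i(x)\rangle-\cosh(r/2)^{-\kappa}\bigr|\leq2\sqrt6\,r\eps\leq5r\eps.\]
Thus $K=\frac1n\sum_i\langle Ps_i(y),s_i(x)\rangle$ satisfies $|\mathbf EK|\geq\frac12e^{-wr/2}$.

Put $\rho^2=\frac1n\sum|s_i|^2$ and define a matrix-valued function by
\[\Phi(x)=\frac1{n\rho(x)}\bigl(\langle s_i(x),s_j(x)\rangle\bigr)_{i,j},\]
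with $\Phi=0$ where $\rho=0$. For the Hilbert--Schmidt inner product we have $|\Phi|=\rho$ and $\langle\Phi(x),\Phi(y)\rangle=|K|^2/(\rho(x)\rho(y))$. Since $\mathbf E\rho(x)\rho(y)\leq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{lower}
\langle M_r\Phi,\Phi\rangle\geq|\mathbf EK|^2\geq\tfrac14e^{-wr}.
\end{equation}

Now suppose that $|\langle s_i,s_j\rangle|\leq1/n$ for all $i\neq j$. For a unit vector $\xi\in\C^n$, the section $s_\xi=\sum\xi_is_i$ has $\|s_\xi\|^2\leq2$ and $|s_\xi|\leq\sqrt n\,\rho$. Therefore
\[\int\frac{|s_\xi|^2}{n\rho}\leq\frac1{\sqrt n}\int|s_\xi|\leq\sqrt{2/n}.\]
So the positive semidefinite matrix $Q=\int\Phi$ has eigenvalues at most $\sqrt{2/n}$. Its trace is $\int\rho\leq1$, whence $|Q|^2\leq\sqrt{2/n}$. By \eqref{mean},
\[\langle M_r\Phi,\Phi\rangle\leq|Q|^2+C_0e^{-25r/64}\leq\tfrac18e^{-wr},\]
contradicting \eqref{lower}.
\end{proof}

\section{Abelian varieties in $W_d(X)$}\label{wd}

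Keep the notation of Section \ref{spectral}. Suppose that $d<\gon_\C X$ and that $L+A\subset W_d(X)$ for an abelian variety $A$ of dimension $k\geq1$. Then $A$ embeds in $X^{(d)}$. Let $\mathcal D\subset X\times A$ be the universal divisor.

Let $\tau$ be the class of $\mathcal D$ on $\{x\}\times A$. It is ample, being the restriction of the ample class $x+X^{(d-1)}$. Let $\theta$ be the restriction to $A$ of the theta class. We identify both classes with translation-invariant positive forms.

\begin{lem}\label{trace}
The eigenvalues of $\theta$ with respect to $\tau$ have sum at most $d$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the direct image of $\mathcal O(\mathcal D)$ on $X$. The restrictions of $\mathcal O(\mathcal D)$ to the fibres are translates of one ample bundle $M$. After a finite \'etale base change, the translations are given by a morphism to $A$. Then $\mathcal F$ becomes $H^0(A,M)\otimes N$ for a line bundle $N$. Since $\mathcal F$ has a nonzero section, $\deg\mathcal F\geq0$. By Grothendieck--Riemann--Roch, this says that $\mathcal D^{k+1}\geq0$.

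By \cite[VIII.2]{ACGH}, the class of $\mathcal D$ is $d\eta+\gamma+\tau$, where $\eta$ is the class of a point of $X$, $\gamma^2=-2\eta\theta$ and $\eta\gamma=0$. Hence
\[0\leq\mathcal D^{k+1}=(k+1)\bigl(d\,\tau^k-k\,\theta\tau^{k-1}\bigr).\]
The sum of the eigenvalues is $k\theta\tau^{k-1}/\tau^k$.
\end{proof}

The next lemma is a version of the Chern--Levine--Nirenberg inequality \cite{CLN}.

\begin{lem}\label{cln}
Let $B'\subset B\subset\C^n$ be concentric balls of radii $\eps/2$ and $\eps$, and let $\beta=dd^c\|z\|^2$. Let $\phi,\psi$ be smooth plurisubharmonic functions on $B$ with $|\phi-\psi|\leq M$ and $(dd^c\psi)^n=0$. Then
\[\int_{B'}(dd^c\phi)^n\leq C(n,\eps,M)\sum_{j<n}\int_B(dd^c\phi)^j\wedge\beta^{n-j}.\]
\end{lem}

\begin{proof}
Let $\chi$ be a cutoff function and $S$ a product of $n-1$ factors chosen from $dd^c\phi$, $dd^c\psi$ and $\beta$. Then
\[\Bigl|\int\chi\,dd^c(\phi-\psi)\wedge S\Bigr|=\Bigl|\int(\phi-\psi)\,dd^c\chi\wedge S\Bigr|\leq C_\chi M\int_{\operatorname{supp}\chi}\beta\wedge S.\]
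So we can exchange a factor $dd^c\phi$ for $dd^c\psi$, or conversely, at the cost of an integral over a larger ball with one more factor $\beta$. First use this to replace $(dd^c\phi)^n$ by $(dd^c\psi)^n=0$. Then remove all factors $dd^c\psi$ from the error terms in the same way. The number of factors $\beta$ increases in each round, so there are at most $n$ rounds.
\end{proof}

\begin{prop}\label{dimension}
The dimension $k$ is bounded in terms of $w$ alone.
\end{prop}

\begin{proof}
Take $n,\eps$ from Proposition \ref{few}. We may assume $k\geq2n$. Identify the universal cover of $A$ with a space $V$ of antiholomorphic forms on $X$, and put $\beta=dd^c\|\alpha\|^2$. Our norm uses a probability measure, so $\theta=c_0\mu\beta$ for an absolute constant $c_0>0$. By Lemma \ref{trace}, there is an $n$-dimensional subspace $E\subset V$ on which
\begin{equation}\label{small}
\beta\leq\frac{c_1}k\,\tau,
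\end{equation}
with $c_1$ absolute.

Each $H^0(X,L_\alpha)$ with $\alpha\in V$ has dimension one, because $d<\gon_\C X$. These kernels form a holomorphic line bundle on $V$, so they have generators $s_\alpha$ depending holomorphically on $\alpha$. The function $\phi=\log\|s_\alpha\|^2$ is smooth and plurisubharmonic.

If $\alpha-\alpha'$ is a period of $A$, then $L_\alpha$ and $L_{\alpha'}$ are isometrically isomorphic. Hence $\omega=dd^c\phi$ descends to $A$, and so does $|s_\alpha(x)|^2/\|s_\alpha\|^2$. Applying the Poincar\'e--Lelong formula to the latter function, for general $x$, shows that $\omega$ represents $\tau$.

Fix $\alpha_0\in V$, and let $B'\subset B$ be the balls of radii $\eps/2$ and $\eps$ about $0$ in $E$. Among the sections $s_\alpha/\|s_\alpha\|$ with $\alpha\in\alpha_0+B$, choose a maximal family $e_1,\dots,e_l$ whose pairwise inner products have absolute value at most $1/n$. Proposition \ref{few}, applied to $L_{\alpha_0}$, gives $l<n$. Put
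\[\psi(\alpha)=\log\sum_{i=1}^l|\langle s_\alpha,e_i\rangle|^2.\]
By maximality, $|\phi-\psi|\leq2\log n$ on $\alpha_0+B$. The form $dd^c\psi$ is pulled back from $\PP^{l-1}$, so its $n$-th power vanishes. Lemma \ref{cln} gives
\[\int_{\alpha_0+B'}\omega^n\ll_w\sum_{j<n}\int_{\alpha_0+B}\omega^j\wedge\beta^{n-j}.\]

Average this inequality over $\alpha_0\in A$. The average of the translates of the closed form $\omega^j$ is the invariant form in its cohomology class, which is $\tau^j$. So on $E$ we obtain, using \eqref{small},
\[\tau^n\ll_w\sum_{j<n}\tau^j\wedge\beta^{n-j}\ll_w\frac1k\,\tau^n.\]
As $\tau$ is positive, this bounds $k$.
\end{proof}

\section{Factors of small dimension}\label{factors}

Throughout this section we assume Conjecture \ref{vojta}. Fix $g\geq1$, and let $\mathcal P$ be the set of odd primes $p$ that have a $p$-form $f$ with $\dim A_f=g$.

\begin{prop}\label{sparse}
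There is a $\sigma>0$ such that $\#\{p\in\mathcal P:p\leq x\}=O(x^{1-\sigma})$.
\end{prop}

The rarity of such levels is predicted by Maeda-type conjectures in the level aspect \cite{Ma}. For elliptic curves, Vojta's conjecture is used to count by conductor in \cite{Cou}, where it is applied to a blow-up of $(\PP^1)^n$ along the diagonal. We borrow from there the idea of applying it to many nearby values at once.

\subsection{Heights of moduli points}

For each $p\in\mathcal P$ choose such an $A_p=A_f$. By Zarhin's trick, $B_p=(A_p\times A_p^\vee)^4$ is principally polarized. Let $\cA/\Q$ be the moduli space of principally polarized abelian varieties of dimension $8g$ with full level $3$ structure. Fix a smooth projective toroidal compactification $\overline\cA$ with normal crossings boundary $D$, and an ample height $h\geq2$ on it.

A level structure on $B_p$ gives a point $b_p\in\cA$ of bounded degree. This point is integral, and its field is unramified, away from $6p$. The points $b_p$ are distinct by Lemma \ref{forms}(ii). We specify the polarization in the next proof. Arakelov degrees refer to fixed integral models and smooth metrics.

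\begin{lem}\label{slopes}
There is a $c>0$ such that the fibre of $\Omega^1_{\overline\cA}(\log D)$ at $b_p$ is spanned over $\Qb$ by lines of Arakelov degree at least $c\,h(b_p)-O(1)$.
\end{lem}

\begin{proof}
Let $h_F$ be the stable Faltings height of $A=A_p$. By the estimates of Masser--W\"ustholz \cite{MW} and Gaudron--R\'emond \cite{GR}, the discriminant of the order $\operatorname{End}_\Q A$ and the degree of some polarization $\lambda$ over $\Q$ are bounded polynomially in $\max(2,h_F)$. Use $\lambda$ in Zarhin's trick. Then there is an isogeny $A^8\to B_p$ of degree $(\deg\lambda)^4$ that pulls the principal polarization back to $\lambda^8$. Also $h(b_p)\asymp\max(2,h_F)$.

Give the space of invariant differentials of $A$ its semistable N\'eron lattice and the metric defined by $\lambda$. Its degree is $h_F+O(\log h(b_p))$. The Hecke field splits it into $g$ eigenlines. They are orthogonal, since the Rosati involution is complex conjugation on that field. They have equal degrees, since they are Galois conjugate. The projections onto them become integral after multiplication by the discriminant of the order. So each has degree $h_F/g+O(\log h(b_p))$.

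Through the isogeny, the fibre of the Hodge bundle $\mathbb E$ at $b_p$ is spanned by lines with the same estimate. The Hodge metric has logarithmic singularities along $D$ \cite{Mu}, so passing to a smooth metric costs another $O(\log h(b_p))$. Finally, $\Omega^1_{\overline\cA}(\log D)\cong\operatorname{Sym}^2\mathbb E$ by \cite{FC}.
\end{proof}

Fix a non-principal ultrafilter on the positive integers $\nu$. Assertions about sequences are meant for almost all $\nu$, and limits are taken along the ultrafilter. Sequences of algebraic numbers of bounded degree, modulo equality for almost all $\nu$, form an algebraically closed field containing $\Qb$. A sequence of points of bounded degree therefore has a transcendence degree and a locus over $\Qb$. It avoids any given proper closed subset of its locus.

\begin{lem}\label{inequality}
Let $v=(b_1,\dots,b_a,u_1,\dots,u_m)$ be a sequence of points of bounded degree on $\cA^a\times(\PP^1\setminus\{0,1,\infty\})^m$, of transcendence degree $e$. Suppose that each $b_i$ is a sequence of points $b_p$, and that the $u_j$ are algebraically independent. Then, for every $\eps>0$,
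\[\sum_jh(u_j)+c(e-m)\min_ih(b_i)\leq\cond(v)+\eps h(v)+O(1),\]
where $h(v)=\sum h(b_i)+\sum h(u_j)$. The second term is omitted if $a=0$.
\end{lem}

\begin{proof}
Take the closure of the locus of $v$ in $\overline\cA^a\times(\PP^1)^m$. Choose a resolution $W$ on which the reduced preimage $D_W$ of the boundary has normal crossings. The sequence lifts to $W$, and its conductor increases by at most $O(1)$. Pulling back logarithmic forms and taking wedge products gives a map on $W$,
\[\bigwedge^{e-m}\Bigl(\bigoplus_{i=1}^a\Omega^1_{\overline\cA}(\log D)\Bigr)\otimes\bigotimes_{j=1}^m\Omega^1_{\PP^1}(0+1+\infty)\longrightarrow\mathcal O(K_W+D_W).\]
It is generically nonzero because the $du_j$ are independent, so it is nonzero at $v$. Hence it is nonzero on the line obtained from the wedge of some $e-m$ of the lines in Lemma \ref{slopes}. Since $\Omega^1_{\PP^1}(0+1+\infty)=\mathcal O(1)$, the left side of the claimed inequality is at most $h_{K_W+D_W}(v)+O(1)$. Now apply Conjecture \ref{vojta}.
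\end{proof}

In particular,
\begin{equation}\label{szpiro}
h(b_p)\ll\log p.
\end{equation}
Indeed, a sequence with $h(b_p)/\log p\to\infty$ would have positive transcendence degree and conductor at most $\log p+O(1)$. This contradicts the case $a=1$, $m=0$ of the lemma.

\subsection{Primes in a short interval}

Suppose that Proposition \ref{sparse} is false. Then there is a sequence $x=x_\nu\to\infty$ such that $[x,2x]$ contains $x^{1-o(1)}$ elements of $\mathcal P$.

There are $e^{O(t)}$ points of bounded degree and height at most $t$ on $\overline\cA$. So for some $0<c_2<1$, all but $O(x^{1/2})$ of these primes satisfy
\begin{equation}\label{high}
c\,h(b_p)\geq c_2\log x.
\end{equation}
Put $\eta=c_2/4$ and $H=x^\eta$. Some subinterval of length $H$ contains a set $\mathcal P_\nu$ of $H^{1-o(1)}$ primes of $\mathcal P$ satisfying \eqref{high}. Call a sequence of subsets of $\mathcal P_\nu$ \emph{large} if their sizes are $H^{1-o(1)}$. A finite union of sequences that are not large is not large.

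Let $\mathbf K$ be the field of sequences of bounded degree and height $O(\log x)$. It is algebraically closed. By \eqref{szpiro}, any sequence of points $z_p=(b_p,p)$ with $p\in\mathcal P_\nu$ is a $\mathbf K$-point of $\cA\times\mathbb A^1$. A variety $C$ over $\mathbf K$ has specializations $C_\nu$ over $\Qb$.

We shall use the following diagonal argument. Suppose that we are given countably many sequences of subsets, and that no finite number of them cover the ambient set. Then some sequence of elements avoids each of them for almost all $\nu$. To construct it, avoid at the index $\nu$ the first $j$ subsets, with $j\leq\nu$ as large as possible.

\begin{lem}\label{curve}
For every curve $C\subset\cA\times\mathbb A^1$ over $\mathbf K$, the sequence $\{p\in\mathcal P_\nu:z_p\in C_\nu\}$ is not large.
\end{lem}

\begin{proof}
Suppose that it is large, with $C$ irreducible. Let $t$ be the coordinate on $\mathbb A^1$. Both projections of $C$ are non-constant, because the $b_p$ are distinct.

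\emph{Step 1: a branch point.} Let $C'$ be a component of the preimage of $C$ at level $3^a$. For large $a$, the map $t$ on the smooth completion of $C'$ has a branch point $\lambda\neq0,\infty$. Otherwise all these covers of $\PP^1$ would be cyclic. The abelian scheme over the normalization of $C$ would then have abelian monodromy. That monodromy would be finite by \cite[Corollaire 4.2.9]{De}, and $C\to\cA$ would be constant.

\emph{Step 2: the fibres are unramified.} Choose a rational function $Y$ over $\Q$ on the level $3^a$ moduli space such that $\mathbf K(C')=\mathbf K(t,Y)$. The equation relating $t$ and $Y$ on $C'_\nu$ divides an irreducible polynomial $F_\nu\in\Z[T,Y]$ of bounded degree, with coefficients of size $x^{O(1)}$.

Apply Theorem \ref{hilbert} after translating $T$. On discarding $H^{1/2+o(1)}$ primes, we may assume that $F_\nu(p,Y)$ is irreducible and that $Y$ is regular at a lift of $z_p$ to $C'_\nu$. This lift gives a root of $F_\nu(p,Y)$ in the Galois field $\Q(B_p[3^a])$. Hence all the roots lie in that field, which is unramified away from $6p$.

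\emph{Step 3: the prime factors of $p-\lambda$.} We use the specialization argument of \cite{Be}. Let $P$ be a point above $\lambda$ with ramification index $e\geq2$, and let $z$ be a local parameter at $P$. Spread out the smooth curve, $t$, $Y$, $P$ and $z$ over a finitely generated subring of $\mathbf K$ containing $1/6$ and $\lambda^{\pm1}$. We can arrange that $z$ is a parameter along the section $P$, and that $t-\lambda$ is a unit times $z^e$ there.

The specializations of the generators of this ring generate a number field $K_\nu$ of bounded degree. Let $R=R_\nu$ be the product of the rational primes that ramify in $K_\nu$ or lie below a denominator of a generator. Then $\log R=O(\log x)$.

Suppose that a prime $\mathfrak l\nmid R$ of $K_\nu$ divides $p-\lambda$ exactly once. Then $\mathfrak l\nmid6p$, as $6\lambda$ is a unit at $\mathfrak l$. The residue disc of $P$ contains a point with $t=p$, and $z$ has valuation $1/e$ at that point. Apart from boundedly many $p$, which we discard, this value of $z$ lies in the field generated over $K_\nu$ by a root of $F_\nu(p,Y)$. This contradicts Step 2. Thus every prime $\mathfrak l\nmid R$ that divides $p-\lambda$ divides it at least twice.

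\emph{Step 4: conclusion.} Two integers $p$ with $h(p-\lambda)<\frac14\log H$ differ by at most $2H^{1/2}$, so we may discard these as well. Fix a large integer $m$. There are subintervals of length $H^{1/m}$ in which the number of remaining primes tends to infinity. By the diagonal argument, we can choose sequences $q_0,\dots,q_m$ in them that are algebraically independent over $\Qb(\lambda)$. Put
\[u_j=\frac{q_j-\lambda}{q_0-\lambda}=1+\frac{q_j-q_0}{q_0-\lambda}\quad(1\leq j\leq m),\qquad h_0=h(q_0-\lambda).\]
The $u_j$ are algebraically independent. Both $h(u_j)$ and $h(q_j-\lambda)$ differ from $h_0$ by at most $\frac1m\log H+O(1)$.

Only primes dividing $R$, some $q_j-q_0$ or some $q_j-\lambda$ contribute to the conductor. By Step 3,
\[\cond(u_1,\dots,u_m)\leq\log R+\log H+\frac{m+1}2\Bigl(h_0+\frac{\log H}m\Bigr)+O(1).\]
Lemma \ref{inequality} with $a=0$ gives
\[\frac{m-1}2\,h_0\leq\log R+3\log H+o(\log x).\]
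But $h_0\geq\frac\eta4\log x$, and $R$ does not depend on $m$. This is impossible for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Fix $m>2/c_2$. We choose sequences $p_0,\dots,p_m$ in $\mathcal P_\nu$ successively. Let $k_i\subset\mathbf K$ be the algebraic closure of the field generated by the $z_{p_j}$ with $j<i$. It is countable. By Lemma \ref{curve} and the diagonal argument, we can choose $p_i\notin k_i$ such that $z_{p_i}$ lies on no curve defined over $k_i$. Then $z_{p_i}$ has transcendence degree at least $2$ over $k_i$.

Put $u_i=p_i/p_0$ and $v=(b_{p_1},\dots,b_{p_m},u_1,\dots,u_m)$. The $u_i$ are algebraically independent, $h(u_i)\geq\log x$, and $v$ has transcendence degree at least $2m$. Apart from a fixed finite set, only the primes $p_0,\dots,p_m$ and the divisors of the $p_i-p_0$ contribute to $\cond(v)$. So
\[\cond(v)\leq(m+1+m\eta)\log x+O(1).\]
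Lemma \ref{inequality}, together with \eqref{szpiro} and \eqref{high}, yields $m+mc_2\leq m+1+m\eta$. This says that $\frac34mc_2\leq1$, contrary to the choice of $m$.
\end{proof}

\section{Morphisms to $\PP^1$}\label{maps}

\begin{prop}\label{upper}
\begin{enumerate}[(i)]
\item For $X=X_1(p)$ we have $\gon_\C X\leq\frac{11}{35}\cdot\frac\mu{12}+O(1)$.
\item For $p\equiv23\pmod{24}$, the curve $X_0^*(4p)$ is isomorphic to the modular curve $X=X_0(2p)/\langle w_p\rangle$, and $\gon_\C X\leq\frac13\cdot\frac\mu{12}$.
\item Every modular curve satisfies $\gon_\C X\leq\frac12\cdot\frac\mu{12}+2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Van Hoeij and Smith \cite{vHS} proved that, for $N>8$, the $\Q$-gonality of $X_1(N)$ is at most the integer nearest to $11N^2/840$. Here $\mu=(p^2-1)/2$.

(ii) The isomorphism is \cite[Proposition 7]{Ha}, and $\mu=3(p+1)/2$. By Ligozat's criterion \cite{Li}, the Dedekind eta quotient
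\[F(z)=\frac{\eta(z)\eta(pz)}{\eta(2z)\eta(2pz)}\]
is a modular unit on $X_0(2p)$. It has order $(p+1)/24$ at the two cusps in one $w_p$-orbit, and order $-(p+1)/24$ at the other two cusps. So $(F\circ w_p)/F$ is constant. The constant is $1$, because $w_p$ has a non-cuspidal fixed point, given by a curve with CM by $\Z[\sqrt{-p}]$. Thus $F$ descends to a function of degree $(p+1)/24$ on $X$.

(iii) The Gauss--Bonnet formula gives $g(X)\leq1+\mu/12$, and Brill--Noether theory gives $\gon_\C X\leq(g(X)+3)/2$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $k_0$ be the bound in Proposition \ref{dimension}. Suppose that $d=\db(X)$ is smaller than both $\gon_\C X$ and $w\mu/12$. By Proposition \ref{faltings}, $W_d(X)$ contains a translate of a nonzero abelian subvariety of the Jacobian. Its dimension is at most $k_0$, contrary to the hypothesis.
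\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $w=0.3905$, which is less than $25/64$, and let $k_0$ be given by Theorem \ref{criterion}. Apply Proposition \ref{sparse} for each $g\leq2k_0$. By Lemma \ref{forms}(i), for all but $O(x^{1-\sigma})$ primes $p\leq x$, neither $J_1(p)$ nor $J_0(2p)$ has a nonzero complex abelian subvariety of dimension at most $k_0$.

Each curve $X$ in the theorem is dominated by $X_1(p)$ or $X_0(2p)$. So for these primes
\[\db(X)\geq\min(\gon_\C X,\ w\mu/12).\]
Since $11/35<w$ and $1/3<w$, parts (i) and (ii) follow for large $p$ from the corresponding parts of Proposition \ref{upper}. Finally, Proposition \ref{upper}(iii) gives $0.78\gon_\C X\leq0.39\mu/12+1.56\leq w\mu/12$ for large $p$, which proves (iii).
\end{proof}

\end{document}
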